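\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[2]{\lVert #1 \rVert_{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Exponential functors and approximation of groups]{Exponential functors and approximation of groups \\ in unnormalised Schatten norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

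\begin{abstract}
We show that a countable group which is approximable in the Frobenius norm is hyperlinear, and that one which is approximable in the trace norm is MF. Both statements come from embeddings of metric ultraproducts induced by exterior algebra functors. The same functors show that hyperlinearity can be tested with an arbitrary normalisation of the Hilbert--Schmidt norm, and the MF property with arbitrary Ky Fan norms. For the other Schatten norms we obtain partial results: for $1 \leq p \leq 2$ an approximable group is hyperlinear modulo a torsion-free abelian normal subgroup, and for all $p$ an approximable simple group is MF.
\end{abstract}

\maketitle

\section{Introduction}
A countable group is approximable with respect to a matrix norm if its multiplication table can be reproduced by unitary matrices with arbitrarily small error, while distinct elements stay apart. In his survey \cite[Sec.~3.1]{Thom} Thom singles out three norms. The normalised Hilbert--Schmidt norm leads to the \emph{hyperlinear} (or Connes-embeddable) groups \cite{Radulescu}, the operator norm to the \emph{MF} groups \cite{CDE}, and the unnormalised Hilbert--Schmidt norm to the \emph{Frobenius approximable} groups. The last of these norms is the case $p = 2$ of the Schatten $p$-norm, and we call the groups approximable in that norm \emph{$p$-approximable}.

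The Schatten norms were the first for which non-approximable groups were found. This was done by De Chiffre, Glebsky, Lubotzky and Thom for $p=2$ \cite{DGLT}, by Lubotzky and Oppenheim for $1<p<\infty$ \cite{LO} and by Bachner, Dogon and Lubotzky for $p=1$ \cite{BDL}. Groups that are not MF are now known as well, see the appendix of \cite{FSS} and the references given there.

Much less is known about how these classes are related. It is natural to ask whether every $p$-approximable group is hyperlinear, and whether it is MF. Comparing the norms does not answer either question. An error that is small in a Schatten norm is small in the two other norms, but the distance between two group elements may become small at the same time. A reflection in $U(d)$ has Frobenius distance $2$ from the identity and normalised distance $2d^{-1/2}$. The scalar matrix $e^{i/d}$ has distance about $1$ from the identity in the trace norm and about $d^{-1}$ in the operator norm. Elements of finite order cannot disappear in the second way, and Fournier-Facio, Sauer and Schesler point out that a simple group containing an involution and a non-MF subgroup is not $p$-approximable \cite[Appendix]{FSS}. Two norms, one dominated by the other, are also compared in \cite{BDL}. We know of no earlier result that places the $p$-approximable groups, for any finite $p$, inside one of the two classical classes.

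In this paper we answer the first question for $p=2$ and the second for $p=1$:
\begin{align}
	\text{Frobenius approximable} \quad &\Longrightarrow \quad \text{hyperlinear}\ , \label{eqn:impl_2}\\
	\text{approximable in the trace norm} \quad &\Longrightarrow \quad \text{MF}\ . \label{eqn:impl_1}
\end{align}
The proofs are short. We compose a given approximation with an exponential functor, that is, one that turns direct sums into tensor products. All eigenvalues of a unitary then contribute to a single product. The trace of the resulting operator measures the Frobenius distance from the identity and its spectrum measures the trace norm distance, in both cases with constants independent of the dimension. We also prove the following:
\begin{itemize}
	\item[$\bullet$] A group is hyperlinear as soon as the Frobenius defect can be made small \emph{relative} to the displacement of any given element (Thm.~\ref{thm:scale_free}). In particular, an MF approximation in dimension $d$ with defect $o(d^{-1/2})$ implies hyperlinearity.
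	\item[$\bullet$] The MF property has a similar description in terms of Ky Fan norms (Thm.~\ref{thm:Ky_Fan}).
	\item[$\bullet$] For $p \leq q < \infty$ a $p$-approximable group is $q$-approximable modulo a torsion-free nilpotent normal subgroup (Thm.~\ref{thm:change}). For $p \leq 2$ it is hyperlinear modulo a torsion-free abelian one. If it is simple, then it is MF for every $p$.
\end{itemize}
We do not settle the two questions for the remaining exponents. In particular, we do not know whether every Frobenius approximable group is MF. Prop.~\ref{prop:limits} shows that embeddings of the kind used here do not exist for \eqref{eqn:impl_1} with $p>1$ or for \eqref{eqn:impl_2} with $p>2$.

The ingredients are classical. The characters in Lemma~\ref{lem:trace} belong to Voiculescu's family of characters of $U(\infty)$ \cite{Voiculescu}, and we realise them by the exponential functors studied by Pennig \cite{Pennig}. The infinite-dimensional counterpart of Thm.~\ref{thm:Frobenius} is the fact that the Hilbert--Schmidt unitary group embeds into the unitary group of a finite von Neumann algebra, see Ando and Matsuzawa \cite{AM}. Amplifying an approximation by tensor powers is a standard device that goes back at least to R\u{a}dulescu \cite{Radulescu}. The link between exterior powers and the trace norm underlies the theory of Fredholm determinants \cite{Simon}.

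Section~2 fixes notation for metric ultraproducts and introduces the functors. Section~3 contains the norm estimates, Section~4 the main theorems, and Section~5 treats the other exponents.

\subsection*{Roadmap to the main results}
The implication \eqref{eqn:impl_2} is Thm.~\ref{thm:Frobenius} and needs only Lemma~\ref{lem:trace}. The implication \eqref{eqn:impl_1} is Thm.~\ref{thm:trace_norm} and needs only Lemma~\ref{lem:operator}. In the two characterisations, Thm.~\ref{thm:scale_free} and Thm.~\ref{thm:Ky_Fan}, the functor depends on the group element that is to be detected, and the resulting approximations are assembled by Lemma~\ref{lem:local}. The results of Sec.~5.1 and Sec.~5.2 rest on the commutator estimate \eqref{eqn:commutator}, which controls the elements that are lost when the norm is weakened.

\section{Preliminaries}

\subsection{Unitarily invariant norms and metric ultraproducts}
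Let $T \in M_d(\C)$ have singular values $s_1 \geq \dots \geq s_d$. For $1 \leq p < \infty$ and $1 \leq k \leq d$ we write
\begin{gather*}
	\norm{T}{p} = \Big(\sum_{j=1}^d s_j^p\Big)^{1/p} \quad , \quad \norm{T}{\infty} = s_1 \ ,\\
	\norm{T}{\HS} = d^{-1/2}\norm{T}{2} \quad , \quad \norm{T}{(k)} = s_1 + \dots + s_k\ .
\end{gather*}
The Ky Fan norm $\norm{\cdot}{(k)}$ is the operator norm for $k = 1$ and the trace norm for $k=d$. We denote the normalised trace by $\tr$. For a unitary $u$ we have
\begin{equation} \label{eqn:HS_trace}
	\norm{u-1}{\HS}^2 = 2\,(1 - \operatorname{Re}\tr(u))\ .
\end{equation}
All of these norms are unitarily invariant \cite[Chap.~IV]{Bhatia}. Hence $\lVert u - v \rVert = \lVert v^{-1}u - 1\rVert$ for unitaries $u, v$, and $u \mapsto \lVert u - 1\rVert$ is subadditive and invariant under conjugation and inversion.

The norm $\norm{T}{p}$ decreases in $p$. Since $uv - vu = (u-1)(v-1) - (v-1)(u-1)$, H\"older's inequality gives
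\begin{equation} \label{eqn:commutator}
	\norm{[u,v] - 1}{r} \leq 2\,\norm{u-1}{p}\,\norm{v-1}{q} \qquad \text{if } \ \tfrac1r \leq \tfrac1p + \tfrac1q\ ,
\end{equation}
where $[u,v] = uvu^{-1}v^{-1}$ and $p,q,r \in [1,\infty]$.

Fix a non-principal ultrafilter $\omega$ on $\N$. For a sequence of positive integers $d_n$ and $\ast \in [1,\infty] \cup \{\HS\}$ let
\[
	\cU_\ast(d_n) = \Big(\prod_{n} U(d_n)\Big) \Big/ \Big\{ (u_n) \ \Big|\ \lim_{n \to \omega} \norm{u_n - 1}{\ast} = 0 \Big\}\ .
\]
Throughout the paper $\Gamma$ is a countable group.

\begin{definition} \label{def:approx}
The group $\Gamma$ is \emph{$p$-approximable}, \emph{MF} or \emph{hyperlinear} if it embeds into $\cU_p(d_n)$, $\cU_\infty(d_n)$ or $\cU_{\HS}(d_n)$, respectively, for some sequence $(d_n)$.
\end{definition}

Passing to a subsequence shows that this agrees with the usual definitions by sequences of almost multiplicative maps. The \emph{defect} of a map $\varphi \colon \Gamma \to U(d)$ on a non-empty finite set $S \subset \Gamma$ is
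\[
	\df_\ast(\varphi,S) = \max_{x,y \in S}\, \norm{\varphi(xy)^{-1}\varphi(x)\varphi(y) - 1}{\ast}\ ,
\]
where $\ast$ refers to any of the norms above. The following well-known lemma says that for the two classical properties it is enough to detect one element at a time.

\begin{lemma} \label{lem:local}
Let $\ast \in \{\infty, \HS\}$. The group $\Gamma$ embeds into some $\cU_\ast(d_n)$ if and only if every $g \neq 1$ admits a constant $c_g > 0$ with the following property: For all finite $S \subset \Gamma$ and $\epsilon > 0$ there is a map $\varphi \colon \Gamma \to U(d)$, for some $d$, with
\[
	\df_\ast(\varphi,S) \leq \epsilon \qquad \text{and} \qquad \norm{\varphi(g)-1}{\ast} \geq c_g\ .
\]
\end{lemma}

\begin{proof}
Given an embedding, lift it to maps $\varphi_n \colon \Gamma \to U(d_n)$ and let $c_g$ be half of $\lim_\omega \norm{\varphi_n(g)-1}{\ast}$. Then $\omega$-almost every $\varphi_n$ satisfies both inequalities.

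For the converse we may assume $\Gamma \neq 1$. List the non-trivial elements as $g_1, g_2, \dots$, allowing repetitions, and exhaust $\Gamma$ by an increasing sequence of finite sets $S_n$. For $j \leq n$ choose a map $\varphi_{n,j}$ as in the statement for the data $g_j$, $S_n$ and $1/n$. Let $D_n$ be the product of the dimensions of $\varphi_{n,1}, \dots, \varphi_{n,n}$. Replacing a map by a direct sum of copies of itself changes neither norm, so we may arrange that $\varphi_{n,j}$ has dimension $2^{n-j}D_n$. The sum $\varphi_n = \bigoplus_{j \leq n} \varphi_{n,j}$ has defect at most $1/n$ on $S_n$. Its $j$th summand takes up at least the fraction $2^{-j}$ of the dimension. Thus $\norm{\varphi_n(g_j)-1}{\ast} \geq 2^{-j/2}c_{g_j}$ for all $n \geq j$, and the $\varphi_n$ define an embedding.
\end{proof}

\subsection{Exterior algebra functors}
Let $V$ be a finite-dimensional complex inner product space and let $m \geq 1$ be an integer. We use the functor
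\[
	E_m(V) = \bigoplus_{j \geq 0}\, (\C^m)^{\otimes j} \otimes \Lambda^j V
\]
from \cite[Sec.~2.2]{Pennig}, where $U(V)$ acts trivially on the factors $\C^m$. For $m=1$ it is the exterior algebra $\Lambda^*V$. It is exponential: the wedge product induces natural unitary isomorphisms $E_m(V \oplus V') \cong E_m(V) \otimes E_m(V')$. If $u \in U(V)$ has eigenvalues $z_1, \dots, z_d$, then decomposing $V$ into eigenlines gives a unitary equivalence
\begin{equation} \label{eqn:tensor}
	E_m(u) \ \cong\ \bigotimes_{j=1}^d \big(1 \oplus z_j 1_m\big)\ .
\end{equation}
Let $\overline{V}$ be the conjugate space. For integers $l \geq 1$ and $1 \leq k \leq d$ define
\[
	F_{m,l}(V) = E_m(V \oplus \overline{V})^{\otimes l} \qquad , \qquad \Lambda^{\leq k}V = \bigoplus_{j=0}^k \Lambda^j V\ .
\]
Both are unitary representations of $U(V)$.

\section{Norm estimates}
In this section we compare the distance of a unitary $u \in U(d)$ from the identity with that of its image under the above functors. We write the eigenvalues of $u$ as $z_j = e^{i\theta_j}$ with $\theta_j \in (-\pi,\pi]$. The singular values of $u-1$ are the numbers $|z_j - 1|$, and
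\begin{equation} \label{eqn:chord}
	\tfrac{2}{\pi}\,|\theta| \leq |e^{i\theta} - 1| \leq |\theta| \qquad \text{for } |\theta| \leq \pi\ .
\end{equation}

\subsection{The normalised Hilbert--Schmidt norm}

\begin{lemma} \label{lem:trace}
Let $\kappa = m/(m+1)^2$. For all $d$ and all $u \in U(d)$ we have
\[
	2\Big(1 - \exp\big(-\kappa l\,\norm{u-1}{2}^2\big)\Big) \ \leq\ \norm{F_{m,l}(u) - 1}{\HS}^2 \ \leq\ 2\kappa l\,\norm{u-1}{2}^2\ .
\]
\end{lemma}

\begin{proof}
If $|z|=1$, then $|1+mz|^2 = (1+m)^2 - m|z-1|^2$. The eigenvalues of $u$ on $V \oplus \overline{V}$ are the $z_j$ and their conjugates, so \eqref{eqn:tensor} yields
\[
	\tr(F_{m,l}(u)) = \prod_{j=1}^d \left|\frac{1+mz_j}{1+m}\right|^{2l} = \prod_{j=1}^d \big(1 - \kappa\,|z_j-1|^2\big)^l\ .
\]
The numbers $\kappa|z_j-1|^2$ lie in $[0,1]$, because $\kappa \leq \frac14$. For finitely many $a_i \in [0,1]$ we have $1 - \sum a_i \leq \prod(1-a_i) \leq \exp(-\sum a_i)$. Therefore
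\[
	1 - \kappa l\,\norm{u-1}{2}^2 \ \leq\ \tr(F_{m,l}(u)) \ \leq\ \exp\big(-\kappa l\,\norm{u-1}{2}^2\big)\ .
\]
Now apply \eqref{eqn:HS_trace}.
\end{proof}

\subsection{The operator norm}

\begin{lemma} \label{lem:operator}
For all $1 \leq k \leq d$ and all $u \in U(d)$ we have
\[
	\min\Big(\sqrt2,\ \tfrac{1}{\pi}\norm{u-1}{(k)}\Big) \ \leq\ \norm{\Lambda^{\leq k}u - 1}{\infty} \ \leq\ \norm{u-1}{(k)}\ .
\]
\end{lemma}

\begin{proof}
The eigenvalues of $\Lambda^{\leq k}u$ are the products $z_J = \prod_{j \in J} z_j$ over the subsets $J \subset \{1,\dots,d\}$ with $|J| \leq k$. Hence the middle term is the maximum of $|z_J - 1|$ over these subsets. The upper bound follows from $|z_J - 1| \leq \sum_{j \in J}|z_j - 1|$.

For the lower bound take $k$ indices for which $|z_j - 1|$ is largest and sort them according to the sign of $\theta_j$. By \eqref{eqn:chord} we obtain a set $J$ with $|J| \leq k$ such that the $\theta_j$ with $j \in J$ are all non-negative or all non-positive and
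\[
	\sigma := \sum_{j \in J} |\theta_j| \ \geq\ \tfrac12\,\norm{u-1}{(k)}\ .
\]
If $\sigma \leq \pi$, then $|z_J - 1| \geq 2\sigma/\pi \geq \frac1\pi\norm{u-1}{(k)}$.

Suppose that $\sigma > \pi$. We claim that there is a subset $J' \subset J$ with $\sum_{j \in J'}|\theta_j| \in [\frac{\pi}{2},\pi]$. If $|\theta_j| \geq \frac{\pi}{2}$ for some $j \in J$, take $J' = \{j\}$. Otherwise add the elements of $J$ one at a time and stop when the sum first reaches $\frac{\pi}{2}$. This proves the claim, and $|z_{J'} - 1| \geq \sqrt2$.
\end{proof}

\section{The approximation theorems}

\subsection{The case $p=2$}

\begin{theorem} \label{thm:Frobenius}
The functor $F_{1,1}(V) = \Lambda^*(V \oplus \overline{V})$ induces an injective homomorphism
\[
	\cU_2(d_n) \to \cU_{\HS}(4^{d_n})\ .
\]
In particular, every Frobenius approximable group is hyperlinear.
\end{theorem}

\begin{proof}
The functor gives a homomorphism $\prod U(d_n) \to \prod U(4^{d_n})$. By Lemma~\ref{lem:trace} with $\kappa l = \frac14$ a sequence $(u_n)$ satisfies $\lim_\omega \norm{u_n - 1}{2} = 0$ if and only if $\lim_\omega\norm{F_{1,1}(u_n) - 1}{\HS} = 0$. So the homomorphism descends to the quotients and is injective there.
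\end{proof}

The parameters $m$ and $l$ allow us to rescale the Frobenius norm in either direction. This gives a description of hyperlinear groups in which no normalisation appears.

\begin{theorem} \label{thm:scale_free}
The group $\Gamma$ is hyperlinear if and only if for all $g \neq 1$, all finite $S \subset \Gamma$ and all $\epsilon > 0$ there is a map $\varphi \colon \Gamma \to U(d)$, for some $d$, with
\begin{equation} \label{eqn:ratio}
	\df_2(\varphi,S) < \epsilon\,\norm{\varphi(g) - 1}{2}\ .
\end{equation}
\end{theorem}

\begin{proof}
Condition \eqref{eqn:ratio} is unchanged if $\norm{\cdot}{2}$ is replaced by $\norm{\cdot}{\HS}$ on both sides. It therefore holds for hyperlinear groups by Lemma~\ref{lem:local}.

Conversely, let $\varphi$ satisfy \eqref{eqn:ratio}. Then $\varphi(g) \neq 1$, and we put $t = \norm{\varphi(g)-1}{2}^{-2}$. Choose $m$ so large that $\kappa = m/(m+1)^2 \leq t$ and let $l = \lceil t/\kappa \rceil$. Then $t \leq \kappa l \leq 2t$. Consider $\psi = F_{m,l} \circ \varphi$. Since $F_{m,l}$ is a homomorphism on $U(d)$, Lemma~\ref{lem:trace} gives
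\begin{align*}
	\df_{\HS}(\psi,S)^2 &\leq 4t\,\df_2(\varphi,S)^2 < 4\epsilon^2\ ,\\
	\norm{\psi(g)-1}{\HS}^2 &\geq 2(1-e^{-1}) > 1\ .
\end{align*}
Thus Lemma~\ref{lem:local} applies with $c_g = 1$.
\end{proof}

\begin{corollary} \label{cor:normalisation}
Let $\varphi_n \colon \Gamma \to U(d_n)$ be a sequence of maps. Suppose that one of the following conditions holds for all finite $S \subset \Gamma$ and all $g \neq 1$:
\begin{enumerate}[a)]
	\item $c_n\df_2(\varphi_n,S) \to 0$ and $\liminf c_n\norm{\varphi_n(g)-1}{2} > 0$, where $(c_n)$ is a fixed sequence of positive numbers,
	\item $d_n^{1/2}\df_\infty(\varphi_n,S) \to 0$ and $\liminf \norm{\varphi_n(g)-1}{\infty} > 0$.
\end{enumerate}
Then $\Gamma$ is hyperlinear.
\end{corollary}

\begin{proof}
In case a) the map $\varphi_n$ satisfies \eqref{eqn:ratio} for large $n$. Condition b) implies a) with $c_n = 1$, because $\norm{T}{\infty} \leq \norm{T}{2} \leq d^{1/2}\norm{T}{\infty}$ for $T \in M_d(\C)$.
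\end{proof}

\subsection{The case $p=1$}

\begin{theorem} \label{thm:trace_norm}
The exterior algebra functor induces an injective homomorphism
\[
	\cU_1(d_n) \to \cU_{\infty}(2^{d_n})\ .
\]
In particular, every group that is approximable in the trace norm is MF.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:operator} with $k = d_n$ we have $\lim_\omega \norm{u_n - 1}{1} = 0$ if and only if $\lim_\omega \norm{\Lambda^*u_n - 1}{\infty} = 0$. Conclude as in the proof of Thm.~\ref{thm:Frobenius}.
\end{proof}

\begin{theorem} \label{thm:Ky_Fan}
The group $\Gamma$ is MF if and only if for all $g \neq 1$, all finite $S \subset \Gamma$ and all $\epsilon > 0$ there are integers $1 \leq k \leq d$ and a map $\varphi \colon \Gamma \to U(d)$ with
\begin{equation} \label{eqn:ratio_KF}
	\df_{(k)}(\varphi,S) < \epsilon\,\min\big(1,\norm{\varphi(g) - 1}{(k)}\big)\ .
\end{equation}
\end{theorem}

\begin{proof}
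An MF group satisfies \eqref{eqn:ratio_KF} with $k=1$ by Lemma~\ref{lem:local}.

Conversely, let $\varphi$ and $k$ satisfy \eqref{eqn:ratio_KF}. Put $a = \norm{\varphi(g)-1}{(k)} > 0$ and $l = \lceil 1/a \rceil$. Then $la \geq 1$ and $l\min(1,a) \leq 2$. Since $\norm{T^{\oplus l}}{(kl)} = l\,\norm{T}{(k)}$ for every matrix $T$, we have
\[
	\df_{(kl)}(\varphi^{\oplus l},S) < 2\epsilon \qquad \text{and} \qquad \norm{\varphi^{\oplus l}(g) - 1}{(kl)} \geq 1\ .
\]
By Lemma~\ref{lem:operator} the map $\psi = \Lambda^{\leq kl} \circ \varphi^{\oplus l}$ satisfies $\df_\infty(\psi,S) < 2\epsilon$ and $\norm{\psi(g)-1}{\infty} \geq 1/\pi$. Thus Lemma~\ref{lem:local} applies with $c_g = 1/\pi$.
\end{proof}

\section{The remaining exponents}
Let $1 \leq p < \infty$ and suppose that $\Gamma$ is $p$-approximable. Fix an embedding into $\cU_p(d_n)$ and lift it to maps $\varphi_n \colon \Gamma \to U(d_n)$. For $p \leq q \leq \infty$ the identity of $\prod U(d_n)$ induces a homomorphism $\cU_p(d_n) \to \cU_q(d_n)$. The kernel of its restriction to $\Gamma$ is
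\[
	N_q = \Big\{ g \in \Gamma \ \Big|\ \lim_{n \to \omega} \norm{\varphi_n(g) - 1}{q} = 0 \Big\}\ .
\]
Thus $\Gamma/N_q$ is $q$-approximable for $q<\infty$, the group $\Gamma/N_\infty$ is MF, and $N_q \subset N_\infty$. We now restrict the structure of these kernels.

\subsection{Passing to the operator norm}

\begin{prop} \label{prop:kernel}
Let $g \in N_\infty$ be non-trivial and let $M$ be its normal closure in $\Gamma$. Then $g$ has infinite order in $M/[M,M]$. In particular, $N_\infty$ is torsion-free.
\end{prop}

\begin{proof}
Let $\ell_n(h) = \norm{\varphi_n(h)-1}{p}$. Since $g \neq 1$, we have $\lim_\omega \ell_n(g) \in (0,\infty]$. Define
\[
	L(h) = \lim_{n \to \omega} \frac{\ell_n(h)}{\ell_n(g)} \ \in\ [0,\infty]\ .
\]
The denominators are bounded away from $0$ along $\omega$. Hence $L(h)$ may be computed from any sequence that represents $h$ in $\cU_p(d_n)$. It follows that $L$ is subadditive and invariant under conjugation and inversion. As $L(g)=1$, it is finite on $M$.

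Let $h,h' \in M \subset N_\infty$. By \eqref{eqn:commutator} we have
\[
	\norm{[\varphi_n(h),\varphi_n(h')] - 1}{p} \leq 2\,\norm{\varphi_n(h)-1}{\infty}\,\ell_n(h')\ ,
\]
so $L([h,h']) = 0$. Therefore $L$ vanishes on $[M,M]$.

On the other hand, let $u_n = \varphi_n(g)$ and $k \geq 1$. Then
\[
	u_n^k - 1 = (u_n-1)(1 + u_n + \dots + u_n^{k-1})\ ,
\]
and the operator norm distance between the second factor and the scalar $k$ tends to $0$ along $\omega$. Thus $L(g^k) = k$, and $g^k \notin [M,M]$.
\end{proof}

The next corollary removes the involution from the observation in \cite{FSS} quoted in the introduction.

\begin{corollary} \label{cor:simple}
A simple group that is $p$-approximable for some $1 \leq p < \infty$ is MF.
\end{corollary}

\begin{proof}
The normal closure of a non-trivial element is the whole group, whose abelianisation is finite. Hence $N_\infty = 1$ by Prop.~\ref{prop:kernel}.
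\end{proof}

\subsection{Passing to a larger finite exponent}

\begin{theorem} \label{thm:change}
Let $1 \leq p \leq q < \infty$ and $c = \lceil q/p \rceil$. Every $p$-approximable group has a torsion-free nilpotent normal subgroup of class at most $c-1$ with $q$-approximable quotient.
\end{theorem}

\begin{proof}
We show that $N_q$ has the required properties. It is torsion-free by Prop.~\ref{prop:kernel}. Let $g_1, \dots, g_c \in N_q$ and define
\[
	w_{n,1} = \varphi_n(g_1) \quad , \quad w_{n,j+1} = [w_{n,j},\varphi_n(g_{j+1})] \quad , \quad r_j = \max(q/j,\,p)\ .
\]
We have $r_1 = q$ and $1/r_{j+1} \leq 1/r_j + 1/q$. By \eqref{eqn:commutator} and induction we obtain $\lim_\omega \norm{w_{n,j}-1}{r_j} = 0$ for all $j \leq c$. Since $r_c = p$, the sequence $(w_{n,c})$ is trivial in $\cU_p(d_n)$. It represents the iterated commutator of $g_1, \dots, g_c$, which is therefore trivial in $\Gamma$.
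\end{proof}

\begin{corollary} \label{cor:p_leq_2}
Let $1 \leq p \leq 2$. Every $p$-approximable group has a torsion-free abelian normal subgroup with hyperlinear quotient. In particular, it is hyperlinear if it has no infinite abelian normal subgroup.
\end{corollary}

\begin{proof}
Apply Thm.~\ref{thm:change} with $q=2$, where $c \leq 2$, and then apply Thm.~\ref{thm:Frobenius} to the quotient.
\end{proof}

\subsection{The limits of the method}
The embeddings of Sec.~4 are induced by families of continuous homomorphisms $\pi_d \colon U(d) \to U(D_d)$. We say that such a family is \emph{$(p,\ast)$-equicontinuous} if for every $\epsilon>0$ there is $\delta>0$ such that $\norm{u-1}{p} \leq \delta$ implies $\norm{\pi_d(u)-1}{\ast} \leq \epsilon$ for all $d$ and all $u \in U(d)$. In this case it induces homomorphisms $\cU_p(d_n) \to \cU_\ast(D_{d_n})$. In the following two situations these homomorphisms fail to be injective whenever $d_n \to \infty$.

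\begin{prop} \label{prop:limits}
Let $(\pi_d)$ be a family as above.
\begin{enumerate}[a)]
	\item Let $1<p<\infty$ and let $u_d = \exp(i d^{-1/p})\,1_d$, so that $\norm{u_d-1}{p} \to 1$. If $(\pi_d)$ is $(p,\infty)$-equicontinuous, then $\norm{\pi_d(u_d)-1}{\infty} \to 0$.
	\item Let $2<p<\infty$ and let $u_d = \diag(-1,1,\dots,1)$, so that $\norm{u_d-1}{p} = 2$. If $(\pi_d)$ is $(p,\HS)$-equicontinuous, then $\norm{\pi_d(u_d)-1}{\HS} \to 0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $x \in \R^d$ let $e(x) = \diag(e^{ix_1},\dots,e^{ix_d})$. Then $\norm{e(x)-1}{p} \leq \norm{x}{p}$. The eigenvalues of $\pi_d(e(x))$ are $e^{i\langle \mu,x\rangle}$, where $\mu \in \Z^d$ runs through the weights of $\pi_d$.

a) Choose $\delta$ for $\epsilon = 1$ and let $\mu$ be a weight. We have $|e^{i\langle\mu,x\rangle}-1| \leq 1$ on the ball $\norm{x}{p} \leq \delta$. The ball is connected and contains $0$, so $|\langle \mu,x\rangle| \leq \pi/3$ on it. Hence $\norm{\mu}{q} \leq C := \pi/(3\delta)$, where $q<\infty$ is the exponent conjugate to $p$. The entries of $\mu$ are integers, so $\norm{\mu}{1} \leq \norm{\mu}{q}^q \leq C^q$. Therefore $\norm{\pi_d(u_d)-1}{\infty} \leq C^q d^{-1/p}$.

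b) Choose a weight $\mu$ at random with probability proportional to its multiplicity. Its distribution is invariant under permutations of the coordinates. Fix $a$ with $1/p < a < 1/2$. Independently of $\mu$, let $x \in \R^d$ have independent centred Gaussian coordinates of variance $d^{-2a}$. The expectation of $\norm{x}{p}^p$ is a constant times $d^{1-ap}$ and tends to $0$. Equicontinuity now implies
\[
	\mathbb{E}_\mu \exp\big(-\tfrac12\, d^{-2a}\norm{\mu}{2}^2\big) = \mathbb{E}_x \tr\big(\pi_d(e(x))\big) \to 1\ .
\]
Thus the probability that $\norm{\mu}{2}^2 > d^{2a}$ tends to $0$. Outside this event $\mu$ has at most $d^{2a}$ non-zero entries. By permutation invariance the probability that $\mu_1 \neq 0$ is at most $d^{2a-1} + o(1)$, which tends to $0$. The statement follows, since $\norm{\pi_d(u_d)-1}{\HS}^2$ is four times the probability that $\mu_1$ is odd.
\end{proof}

\begin{remark}
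Prop.~\ref{prop:limits} concerns only constructions that are defined on the whole unitary group. It does not produce a $p$-approximable group that fails to be MF or hyperlinear.
\end{remark}

\end{document}
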